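\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\title{Entropy numbers of Lorentz space embeddings\\ by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Prochno, Sonnleitner and Vyb\'iral found the order of the entropy
numbers of $\id\colon\ell_{p,u}^n\to\ell_{q,v}^n$ for all $0<p,q,u,v\le\infty$.
We give a short, self-contained proof of their theorem. The coverings are
obtained by rounding each coordinate towards zero on a single grid. The lower
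bounds follow from the resulting volume estimate and from the size of a Hamming
ball. Neither interpolation nor the theorems of Edmunds--Netrusov and Kaewtem on
symmetric spaces are needed. Sch\"utt's theorem for $\ell_p^n$, including its
quasi-Banach range, is proved along the way.
\end{abstract}

\section{Introduction and main result}

A basic way to measure the size of a compact set is to ask how many small balls
are needed to cover it. Entropy numbers record the answer for the image of a unit
ball under an operator, and through them covering estimates enter approximation
theory and the study of eigenvalues \cite{CS90,ET96}. Problems about function
spaces can often be reduced to identities between finite-dimensional sequence
spaces, which makes sharp estimates for these identities particularly useful.

Let $X$ and $Y$ be $\R^n$ equipped with two quasi-norms, with closed unit balls
$B_X$ and $B_Y$. For $k\in\N$, the $k$-th entropy number of the identity is
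\[
e_k(\id\colon X\to Y):=\inf\big\{\varepsilon>0\colon
B_X\subset Z+\varepsilon B_Y\text{ for some }Z\subset\R^n,\ |Z|\le 2^{k-1}\big\}.
\]
For $X=\ell_p^n$ and $Y=\ell_q^n$, its order was found by Sch\"utt \cite{Sch84}
when $p,q\ge1$. The remaining exponents are due to Edmunds and Triebel
\cite{ET96}, K\"uhn \cite{Kue01}, and Gu\'edon and Litvak \cite{GL00}. A complete
exposition is given in \cite{KV20}.

The Lorentz spaces refine this scale by a second parameter. Write
$x_1^*\ge\dots\ge x_n^*$ for the moduli of the coordinates of $x\in\R^n$ in
non-increasing order. For $0<p,u\le\infty$, the space $\ell_{p,u}^n$ is $\R^n$
with the quasi-norm
\[
\|x\|_{p,u}:=\big\|(i^{1/p-1/u}x_i^*)_{i=1}^n\big\|_u ,
\]
where $1/\infty=0$. In particular, $\ell_{p,p}^n=\ell_p^n$. The purpose of this
note is to give a simple proof of the following result of Prochno, Sonnleitner
and Vyb\'iral \cite[Theorem~1]{PSV25}.

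\begin{thm}\label{thm:main}
Let $0<p,q,u,v\le\infty$ and $k,n\in\N$. Put
\[
e_k:=e_k(\id\colon\ell_{p,u}^n\to\ell_{q,v}^n),\qquad
\ell:=\ell(k,n):=\frac{k}{\log(n/k+1)}.
\]
Up to constants depending only on $p,q,u,v$, the following hold.
\begin{enumerate}
\item[\emph{(0)}] If $p\ne q$ are both finite, then
$e_k\asymp e_k(\id\colon\ell_p^n\to\ell_q^n)$.
\item[\emph{(I)}] If $q<p=\infty$, then
$e_k\asymp 2^{-k/n}n^{1/q}\log(n+1)^{-1/u}$.
\item[\emph{(II)}] If $p<q=\infty$, then
\[
e_k\asymp\begin{cases}
1&\colon k\le\log n,\\
\ell^{-1/p}\log(\ell+1)^{1/v}&\colon\log n\le k\le n,\\
2^{-k/n}n^{-1/p}\log(n+1)^{1/v}&\colon k\ge n.
\end{cases}
\]
\item[\emph{(III.1)}] If $p=q<\infty$ and $u\le v$, then $e_k\asymp2^{-k/n}$.
\item[\emph{(III.2)}] If $p=q<\infty$ and $u>v$, then
\[
e_k\asymp\begin{cases}
\log(n/k+1)^{1/v-1/u}&\colon k\le n,\\
2^{-k/n}&\colon k\ge n.
\end{cases}
\]
\item[\emph{(IV.1)}] If $p=q=\infty$ and $u\ge v$, then
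$e_k\asymp2^{-k/n}\log(n+1)^{1/v-1/u}$.
\item[\emph{(IV.2)}] If $p=q=\infty$ and $u<v$, then
\[
e_k\asymp\begin{cases}
1&\colon k\le\log n,\\
\log(\ell+1)^{1/v-1/u}&\colon\log n\le k\le n,\\
2^{-k/n}\log(n+1)^{1/v-1/u}&\colon k\ge n.
\end{cases}
\]
\end{enumerate}
\end{thm}

In \cite{PSV25}, the shifts by $1$ in $\log(n+1)$ and $\log(\ell+1)$ are
suppressed for readability. We display them because $n$ and $\ell$ may be close
to $1$.

\begin{remark}
We compare the proof below with earlier work and indicate where its ideas come
from.
\begin{enumerate}
\item In \cite{PSV25}, case (0) is deduced from the $\ell_p^n$ theorem by real
interpolation. The range $k\ge n$ uses a theorem of Kaewtem
\cite[Theorem~4.2]{Kae17}. For $k<n/2$, the cases (II), (III.2) and (IV.2) use
the theorem of Edmunds and Netrusov on symmetric spaces
\cite[Section~4, Theorem~2]{EN98}. The second proof in \cite[Section~5]{PSV25},
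by sparse approximation, also takes its upper bounds from \cite{EN98}. None of
these results is used here.
\item The idea that the error is governed by vectors truncated at a suitable
height is due to Edmunds and Netrusov \cite{EN98}. Rounding coefficients to a
grid is standard in data compression, see Donoho \cite{Don96}. Counting integer
points with a product weight is also classical, as in Kraft's inequality or in
\cite{MO90}. Lemma~\ref{lem:round} combines these devices into one net that serves
every target space. The norm estimates in Lemma~\ref{lem:small} are essentially
those of \cite{DV20,PSV25}, and we prove them again.
\item Lemma~\ref{lem:far} is the sphere-covering bound of coding theory, a
relative of the packing lemma in \cite{Kue01}. Test vectors built from blocks of
geometrically growing size appear in \cite{EN11,DV20,PSV25}. In particular,
Dole\v{z}alov\'a and Vyb\'iral \cite{DV20} treated
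$\id\colon\ell_{p,\infty}^n\to\ell_p^n$ in this way. Instead of constructing a
family that is separated on all scales at once, we choose a single vector far from
the given centres. This can be done in each block independently.
\end{enumerate}
\end{remark}

We prove the theorem in a form with fewer cases. From now on, $X=\ell_{p,u}^n$ and
$Y=\ell_{q,v}^n$. The fundamental function $\varphi_X(m)$, $1\le m\le n$, is the
$X$-quasi-norm of a vector with $m$ ones and $n-m$ zeros. For $1\le k\le n$, we
set
\[
s:=\lceil\ell(k,n)\rceil\in\{1,\dots,k\}
\]
and
\[
\Psi:=\begin{cases}
\varphi_Y(s)/\varphi_X(s)&\colon\text{(A) }p<q,\text{ or }p=q\text{ and }u\le v,\\
\varphi_Y(n)/\varphi_X(n)&\colon\text{(B) }p>q,\text{ or }p=q=\infty\text{ and }u>v,\\
\log(n/k+1)^{1/v-1/u}&\colon\text{(C) }p=q<\infty\text{ and }u>v.
\end{cases}
\]

\begin{prop}\label{pro:short}
We have $e_k\asymp\Psi$ for $k\le n$, and
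$e_k\asymp2^{-k/n}\varphi_Y(n)/\varphi_X(n)$ for $k\ge n$.
\end{prop}

Section~\ref{sec:count} contains the two counting lemmas. In
Section~\ref{sec:size} we estimate the volume of a Lorentz ball and the size of
the rounding error. Section~\ref{sec:proof} puts these together to prove
Proposition~\ref{pro:short} and Theorem~\ref{thm:main}.

\medskip
\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on
$p,q,u,v$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The logarithm $\log$ is to
base $2$; another base would only affect constants. Further,
$[n]:=\{1,\dots,n\}$, and $\one_A$ is the indicator vector of $A\subset[n]$.

\section{Two counting lemmas}\label{sec:count}

We begin with three elementary properties of $X$, which $Y$ has as well. First,
$\varphi_X$ is non-decreasing, $\varphi_X(1)=1$, and summing the weights gives
\begin{equation}\label{eq:phi}
\varphi_X(m)\asymp\begin{cases}
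m^{1/p}&\colon p<\infty,\\
\log(m+1)^{1/u}&\colon p=\infty.
\end{cases}
\end{equation}
Second, $\|x\|_X$ is monotone in $x^*$, so that
\begin{equation}\label{eq:mono}
\varphi_X(i)\,x_i^*\le\|x\|_X\le\varphi_X(n)\,\|x\|_\infty,\qquad i\in[n].
\end{equation}
Third, for every $a>1/p$ there is $K=K(p,u,a)>1$ such that
\begin{equation}\label{eq:growth}
\varphi_X(m)\le K(m/i)^a\varphi_X(i),\qquad1\le i\le m\le n.
\end{equation}
This follows from \eqref{eq:phi}, where for $p=\infty$ one uses
$\log(m+1)\le(1+\log(m/i))\log(i+1)$. In particular,
$\varphi_X(m)\asymp\varphi_X(m')$ whenever $m\asymp m'$.

The first lemma provides all the coverings we need.

\begin{lem}\label{lem:round}
Let $1\le k\le n$. There is a set $Z\subset\R^n$ with $|Z|\le2^{k-1}$ such that
for every $x\in B_X$ some $z\in Z$ satisfies
\[
|x_i-z_i|\le\min\{|x_i|,\ C/\varphi_X(s)\},\qquad i\in[n].
\]
The constant $C$ depends only on $p$ and $u$.
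\end{lem}

\begin{proof}
Take $a=1+1/p$ and $K$ as in \eqref{eq:growth}, and put
\[
\theta:=\frac{k}{16n},\qquad
m:=\Big\lfloor\frac{k}{4\log(e^{2a}/\theta)}\Big\rfloor .
\]
Then $m\le k/16$. Moreover, $m+1\asymp s$, because
$\log(e^{2a}/\theta)\asymp\log(n/k+1)$. If $m=0$, then $s\asymp1$ and $Z=\{0\}$
works, since $|x_i|\le1$ on $B_X$.

Let $m\ge1$, so that $k\ge16$, and put
$\delta:=K/\varphi_X(m)\asymp1/\varphi_X(s)$. Round $x\in B_X$ towards zero to
the point $z=\delta\nu$, where $\nu_i:=\sgn(x_i)\lfloor|x_i|/\delta\rfloor$. Then
$|x_i-z_i|\le\min\{|x_i|,\delta\}$, and it remains to count the vectors
$\nu\in\Z^n$ that occur.

By \eqref{eq:mono}, $\nu_i^*\le\varphi_X(m)/(K\varphi_X(i))$. For $i>m$ this is
less than $1$, so $\nu_i^*=0$. For $i\le m$ it is at most $(m/i)^a$, by
\eqref{eq:growth}. Give each $\nu\in\Z^n$ the weight
\[
W(\nu):=\prod_{i\colon\nu_i\ne0}\frac{\theta}{\nu_i^2}.
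\]
As $\theta(i/m)^{2a}\le1$ for $i\le m$ and $m!\ge(m/e)^m$, every $\nu$ that occurs
satisfies
\[
W(\nu)\ge\prod_{i=1}^m\theta\Big(\frac im\Big)^{2a}
\ge(\theta e^{-2a})^m\ge2^{-k/4}.
\]
The total weight of $\Z^n$ is
\[
\sum_{\nu\in\Z^n}W(\nu)=\Big(1+2\theta\sum_{j=1}^\infty j^{-2}\Big)^n
\le e^{4\theta n}=e^{k/4}\le2^{k/2}.
\]
Hence at most $2^{3k/4}\le2^{k-1}$ vectors occur.
\end{proof}

The second lemma finds a flat vector that differs from each of $2^{k-1}$ given
points in many coordinates.

\begin{lem}\label{lem:far}
Let $k,m\in\N$ and $t>0$. Let $I\subset[n]$ with $|I|\ge16m2^{k/m}$, and let
$Z\subset\R^n$ with $|Z|\le2^{k-1}$. Then there is $A\subset I$ with $|A|=2m$
such that, for every $z\in Z$, the vector $t\one_A-z$ has at least $m$
coordinates in $I$ of modulus at least $t/2$.
\end{lem}

\begin{proof}
Put $N:=|I|$ and $A_z:=\{i\in I\colon z_i\ge t/2\}$. On the symmetric difference
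$A\triangle A_z$ we have $|t\one_A-z|\ge t/2$, so it suffices to achieve
$|A\triangle A_z|\ge m$ for all $z\in Z$. Each $z$ rules out at most
\[
\sum_{j=0}^m\binom Nj\le\Big(\frac Nm\Big)^m\Big(1+\frac mN\Big)^N
\le\Big(\frac{eN}m\Big)^m
\]
sets $A$. The number of candidates is
\[
\binom N{2m}\ge\Big(\frac N{2m}\Big)^{2m}
=\Big(\frac N{4em}\Big)^m\Big(\frac{eN}m\Big)^m\ge2^k\Big(\frac{eN}m\Big)^m,
\]
so at least one remains.
\end{proof}

\section{The size of the unit ball and of the rounding error}\label{sec:size}

For $k=n$ we have $s=n$, and Lemma~\ref{lem:round} shows that
\begin{equation}\label{eq:cubes}
B_X\text{ is covered by }2^{n-1}\text{ cubes of side length }2C/\varphi_X(n).
\end{equation}
By \eqref{eq:mono}, $B_X$ contains a cube of side length $2/\varphi_X(n)$.
Therefore
\begin{equation}\label{eq:vol}
\vol(B_X)^{1/n}\asymp1/\varphi_X(n),
\end{equation}
and likewise for $Y$.

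Next we measure the error left by Lemma~\ref{lem:round} in the target space.

\begin{lem}\label{lem:small}
Let $1\le k\le n$. If $\|w\|_X\le1$ and $\|w\|_\infty\lesssim1/\varphi_X(s)$,
then $\|w\|_Y\lesssim\Psi$.
\end{lem}

\begin{proof}
Put $f_i:=i^{1/q}w_i^*$. For $I\subset[n]$, write
$\|f\|_{v,I}:=(\sum_{i\in I}f_i^v/i)^{1/v}$, read as $\max_{i\in I}f_i$ if
$v=\infty$ and as $0$ if $I$ is empty. Then $\|w\|_Y=\|f\|_{v,[n]}$. Since
$\|f\|_{v,[s]}\le\varphi_Y(s)\|w\|_\infty$, we have
\begin{equation}\label{eq:split}
\|w\|_Y\lesssim\frac{\varphi_Y(s)}{\varphi_X(s)}+\|f\|_{v,T},\qquad
T:=\{s+1,\dots,n\}.
\end{equation}
Also, $f_i\le i^{1/q}/\varphi_X(i)$ by \eqref{eq:mono}.

\medskip
\noindent\emph{Case 1: $p<q$.} Here $f_i\lesssim i^{1/q-1/p}$, and the exponent is
negative. Thus
$\|f\|_{v,T}\lesssim s^{1/q-1/p}\lesssim\varphi_Y(s)/\varphi_X(s)$, and
\eqref{eq:split} gives the claim.

\medskip
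\noindent\emph{Case 2: $p>q$.} Fix $a$ with $1/p<a<1/q$. By \eqref{eq:growth},
$f_i\lesssim n^ai^{1/q-a}/\varphi_X(n)$, and now the exponent of $i$ is positive.
Thus $\|f\|_{v,[n]}\lesssim n^{1/q}/\varphi_X(n)\asymp\Psi$.

\medskip
In the remaining cases $p=q$, so that $\|f\|_{u,[n]}=\|w\|_X\le1$. If $u=v$, this
is already the claim.

\medskip
\noindent\emph{Case 3: $p=q$ and $u<v$.} We have
\[
\|f\|_{v,[n]}\le\|f\|_{u,[n]}^{u/v}\,\|f\|_\infty^{1-u/v}\le\|f\|_\infty^{1-u/v}.
\]
If $p<\infty$, then $\|f\|_\infty\lesssim1\asymp\Psi$. If $p=\infty$, then
$\|f\|_\infty=\|w\|_\infty\lesssim\log(s+1)^{-1/u}$, which gives the bound
$\log(s+1)^{1/v-1/u}\asymp\Psi$.

\medskip
\noindent\emph{Case 4: $p=q$ and $u>v$.} H\"older's inequality gives
\[
\|f\|_{v,I}\le\Big(\sum_{i\in I}\frac1i\Big)^{1/v-1/u}.
\]
If $p=\infty$, take $I=[n]$. If $p<\infty$, take $I=T$. Then the first term in
\eqref{eq:split} is $\asymp1\le\Psi$, and
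\[
\sum_{i\in T}\frac1i\le\log\frac ns
\le\log\Big(\frac nk\log\Big(\frac nk+1\Big)\Big)
\lesssim\log\Big(\frac nk+1\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove Proposition~\ref{pro:short}, starting with the upper bounds.

\begin{proof}[Proof of the upper bounds]
Let $k\le n$. Given $x\in B_X$, choose $z\in Z$ as in Lemma~\ref{lem:round}. Then
$w=x-z$ satisfies the hypotheses of Lemma~\ref{lem:small}, and hence
$e_k\lesssim\Psi$.

Let $k\ge n$ and $j:=\lfloor k/n\rfloor-1$. Divide each cube in \eqref{eq:cubes}
into $2^{jn}$ equal cubes. This covers $B_X$ by $2^{n-1+jn}\le2^{k-1}$ cubes of
side length $\lesssim2^{-k/n}/\varphi_X(n)$. By \eqref{eq:mono} for $Y$, we get
$e_k\lesssim2^{-k/n}\varphi_Y(n)/\varphi_X(n)$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
If $2^{k-1}$ translates of $\varepsilon B_Y$ cover $B_X$, then
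$\vol(B_X)\le2^{k-1}\varepsilon^n\vol(B_Y)$. By \eqref{eq:vol},
\[
e_k\gtrsim2^{-k/n}\frac{\varphi_Y(n)}{\varphi_X(n)},\qquad k\in\N.
\]
This settles $k\ge n$ and case (B). It also settles $n/32<k\le n$, because there
$s\asymp n$ and $\Psi\asymp\varphi_Y(n)/\varphi_X(n)$ in all three cases.

Let $k\le n/32$, and let $Z\subset\R^n$ be any set with $|Z|\le2^{k-1}$. We have
to find $x\in B_X$ such that $\|x-z\|_Y\gtrsim\Psi$ for all $z\in Z$.

\medskip
\noindent\textbf{Case (A).} Put $m:=\lceil k/\log(n/(16k))\rceil$. Then
$m\asymp s$, $m\le k$ and $2^{k/m}\le n/(16k)$. So Lemma~\ref{lem:far} applies
with $I=[n]$ and $t=1/\varphi_X(2m)$. The resulting vector $x=t\one_A$ lies in
$B_X$, and $(x-z)_m^*\ge t/2$ for all $z\in Z$. By \eqref{eq:mono},
\[
\|x-z\|_Y\ge\frac{\varphi_Y(m)}{2\varphi_X(2m)}\asymp\Psi.
\]

\medskip
\noindent\textbf{Case (C).} Put $L:=\lfloor\log(n/(32k)+1)\rfloor$, so that
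$L\ge1$ and $L\asymp\log(n/k+1)$. For $0\le j<L$, let
\[
m_j:=2^jk,\qquad t_j:=c\,L^{-1/u}m_j^{-1/p},
\]
where $c>0$ will be fixed in a moment. Since $32k(2^L-1)\le n$, there are disjoint
sets $I_j\subset[n]$ with $|I_j|=32m_j\ge16m_j2^{k/m_j}$. Apply
Lemma~\ref{lem:far} with $m_j$, $t_j$ and $I_j$ to obtain $A_j\subset I_j$, and set
\[
x:=\sum_{j=0}^{L-1}t_j\one_{A_j}.
\]
The $t_j$ decrease and $2m_0+\dots+2m_j\le4m_j$. So in $x^*$ the value $t_j$
occurs only among the first $4m_j$ positions, and
\[
\|x\|_X\le\big\|\big(t_j\varphi_X(4m_j)\big)_{j=0}^{L-1}\big\|_u\lesssim c.
\]
Fix $c=c(p,u)$ so small that $x\in B_X$.

Let $z\in Z$. On $I_j$ the vector $x$ agrees with $t_j\one_{A_j}$, whence
$(x-z)^*_{m_j}\ge t_j/2$ for every $j$. It follows that
\[
i^{1/p}(x-z)_i^*\gtrsim L^{-1/u}\qquad\text{for }m_j/2<i\le m_j .
\]
These $L$ ranges of $i$ are disjoint, and $\sum1/i\ge1/2$ over each of them.
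Therefore $\|x-z\|_Y\gtrsim L^{1/v-1/u}\asymp\Psi$.
\end{proof}

It remains to read off the formulas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quantity $\ell(k,n)$ increases with $k$, and $\ell(\log n,n)\asymp1$ for
$n\ge2$. Hence $s\asymp1$ for $k\le\log n$, and $s\asymp\ell(k,n)$ for
$\log n\le k\le n$. Moreover, $2^{-k/n}\asymp1$ for $k\le n$.

Now insert \eqref{eq:phi} into Proposition~\ref{pro:short}. Case (A) gives (II),
(III.1), (IV.2), and (IV.1) for $u=v$. Case (B) gives (I), and (IV.1) for $u>v$.
Case (C) gives (III.2). Finally, if $p\ne q$ are finite, we obtain
\[
e_k\asymp\begin{cases}
s^{1/q-1/p}&\colon p<q\text{ and }k\le n,\\
2^{-k/n}n^{1/q-1/p}&\colon\text{otherwise}.
\end{cases}
\]
The right-hand side does not involve $u$ or $v$. Comparing with the choice $u=p$,
$v=q$ proves (0), and that choice also recovers the classical formula for
$\id\colon\ell_p^n\to\ell_q^n$.
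\end{proof}

\end{document}
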